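\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\F}{\mathcal F_{\rho,\sigma}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}[1]{\par\medskip\noindent{\bf #1.} }
\newcommand{\fine}{\hfill$\Box$\par\medskip}

\begin{document}
\begin{center}
{\large\bf A SHORT PROOF OF THE LOCAL QUANTUM\\ KOLMOGOROV THEOREM}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
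\end{center}

\begin{abstract}
\noindent
Let $H(\ep)=P_0+\ep Q$, where $P_0$ is a harmonic oscillator in $L^2(\R^l)$
with diophantine frequencies and $Q$ is a bounded pseudodifferential operator
whose symbol vanishes to second order at the origin. By a KAM iteration,
Borthwick and Graffi arrived at the formula
$E_\alpha=\cE+\la\om(\ep),\alpha\ra\hbar+|\om(\ep)|\hbar/2+\ep\,O(|\alpha\hbar|^2)$
for the eigenvalues near $0$. We derive it, for all eigenvalues and all
$\hbar>0$, from the Hellmann--Feynman formula and one virial identity. The proof
needs no iteration, no unitary normal form and no analyticity of the symbol.
Two side assertions of the original statement are false as printed. We give
counterexamples to them and prove corrected versions.
\end{abstract}

\section{Introduction and statement of the results}

Write $z=(x,\xi)\in\R^{2l}$, and let $\Op(f)$ be the $\hbar$-Weyl quantization
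of $f(z)$. For $s\in\R^{2l}$ the operator $L_s:=\Op(\la s,z\ra)$ is
self-adjoint, and $L_s^m=\Op(\la s,z\ra^m)$. If $\widehat f\in L^1$, then
\begin{equation}\label{weyl}
f(z)=\int\widehat f(s)e^{i\la s,z\ra}\,ds
\quad\Longrightarrow\quad
\Op(f)=\int\widehat f(s)e^{iL_s}\,ds
\end{equation}
(see \cite{Fo}). For multi-indices, frequencies and actions, $|\cdot|$ is the
sum of the moduli of the components, and $0\in\N$. We study $H(\ep)=P_0+\ep Q$
under three hypotheses.
\begin{itemize}
\item[(A1)] $P_0=\Op(p_0)$, where $p_0=\la\om,J\ra$ and
$J_j(z):=(\xi_j^2+\om_j^2x_j^2)/2\om_j$.
\item[(A2)] $Q=\Op(q)$, where $q$ is real, $q(z)=O(|z|^2)$ as $z\to0$, and
$\int|\widehat q(s)|\,|s|^m\,ds<\infty$ for every $m\ge0$.
\item[(A3)] $\om\in\Omega_0$. Here $\tau>l-1$ is fixed, and $\Omega_0$ is the
full-measure set of those $\om\in[0,1]^l$ such that
$|\la\om,k\ra|\ge\gamma|k|^{-\tau}$ for some $\gamma>0$ and all
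$k\in\Z^l\setminus\{0\}$.
\end{itemize}
Borthwick and Graffi \cite{BG} take $q$ in the Banach space $\F$ with norm
$\sum_ke^{\rho|k|}\int|\widehat{q_{(k)}}(s)|e^{\sigma|s|}ds$, where the $q_{(k)}$
are the Fourier components of $q$ under the torus action generated by $J$. This
norm dominates $\int|\widehat q|e^{\sigma|s|}ds$, so their hypotheses imply ours.

\begin{theorem}\label{main}
Assume (A1--A3). There are $\ep^*>0$ and $C>0$ such that, for all $\hbar>0$ and
$|\ep|\le\ep^*$, the eigenvalues of $H(\ep)$, counted with multiplicity, are
\begin{equation}\label{formula}
E_\alpha(\hbar,\ep)=\cE(\hbar;\ep)+\la\om(\ep),\alpha\ra\hbar
+\tfrac12|\om(\ep)|\hbar+\ep\,\cR(\alpha\hbar,\hbar;\ep),\qquad\alpha\in\N^l.
\end{equation}
The functions in this formula have the following properties.
\begin{enumerate}
\item $\cE$ is continuous on $[0,\infty)\times[-\ep^*,\ep^*]$ and analytic in
$\ep$, and $|\cE|\le C|\ep|\hbar^2$. In particular $\cE(\hbar;0)=\cE(0;\ep)=0$.
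\item $\om(\ep)$ is analytic and independent of $\hbar$, and $\om(0)=\om$. Its
components are rationally independent except for at most countably many values
$\ep\ne0$, which we call \emph{resonant}.
\item $\cR$ is defined on $[0,\infty)^l\times[0,\infty)\times[-\ep^*,\ep^*]$, and
\[
|\cR(I,\hbar;\ep)|\le C|I|^2 .
\]
For every $\ep$ it is continuous in $(I,\hbar)$. It is continuous in
$(I,\hbar,\ep)$ at every point where $\ep$ is not resonant and
$(\hbar,\ep)\ne(0,0)$. If $l=1$ it is continuous everywhere.
\item Fix $q$ and let $\om$ vary. There are sets $\Omega^\ep\subset\Omega_0$,
independent of $\hbar$, with $|\Omega_0\setminus\Omega^\ep|\to0$ as $\ep\to0$,
such that for $\om\in\Omega^\ep$ formula (\ref{formula}) holds at $\ep$ and
$\om(\ep)\in\Omega_0$.
\end{enumerate}
\end{theorem}
The same frequencies appear in the classical problem.
\begin{corollary}\label{cor}
For $|\ep|\le\ep^*$ there is an analytic canonical transformation $\chi_\ep$ of
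$\R^{2l}$ such that
$(p_0+\ep q)\circ\chi_\ep=\la\om(\ep),J\ra+\ep\,O(|J|^2)$ as $J\to0$, uniformly
in $\ep$.
\end{corollary}

\noindent{\bf Remarks}
\begin{enumerate}
\item Theorem 1.1 of \cite{BG} concerns analytic symbols, $\hbar\le h^*$ and
$|\alpha\hbar|<\eta$, and it lets the frequency depend on $\hbar$. In these
respects the theorem above is stronger. However, the statement in \cite{BG}
makes two further claims, \emph{which we do not prove because they are false
for $l\ge2$}:
\begin{itemize}
\item for fixed $\om$, the perturbed frequency is diophantine for all small
$\ep$, while depending analytically on $\ep$;
\item $\cR$ is jointly continuous at all points.
\end{itemize}
Proposition \ref{counter} refutes each of them within the class $\F$, however
the eigenvalues are labelled. It also shows that neither exception in Assertion
3 can be dropped. Assertion 4 is our replacement for the first claim. Note that
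the iteration in \cite[Proposition 3.1]{BG} is itself conditional on the
frequency staying diophantine.

\item One can have a diophantine frequency for every $\ep$ and every $\hbar>0$
by giving up continuity. For $\ep\neq0$, replace $\om(\ep)$ by any diophantine
vector within distance $|\ep|\hbar$ of it. This changes $\cE$ by at most
$|\ep|\hbar^2$, and changes $\cR(\alpha\hbar,\hbar;\ep)$ by at most
$\hbar^2|\alpha|\le|\alpha\hbar|^2$. So (\ref{formula}) and both bounds persist.

\item The closest earlier work besides \cite{BG} is on the semiclassical
Birkhoff normal form \cite{Sj,BGP,CV}, which describes the semi-excited levels
to all orders. The comparison of ordered eigenvalues with those of a model
operator, and the special role of resonances of order three, are found in
\cite{CV}. The representation (\ref{weyl}) is a basic tool in \cite{BGP,BG}.
Convergent normal forms and exact formulas are obtained in \cite{GV,GP} under
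more special hypotheses.

The identity $\la\psi,[H,W]\psi\ra=0$ for an eigenvector $\psi$ is
Hirschfelder's hypervirial theorem \cite{Hi}. Swenson and Danforth \cite{SD}
combined it with the Hellmann--Feynman formula to compute perturbation series
for anharmonic oscillators. Here we use their combination to get a differential
inequality that is uniform in $\hbar$ and in the level. Small denominators never
arise, because the error allowed in (\ref{formula}) absorbs every term of degree
four or more in $z$.
\end{enumerate}

\section{Proof of the results}

In this section (A3) is used only through the fact that $\om$ lies in the open
set
\[
U:=\{\om\in(0,\infty)^l:\ \la\om,k\ra\ne0\ \text{ for }k\in\Z^l,\ 0<|k|\le3\}.
\]
We decrease $\ep^*$ and increase $C$ whenever needed. Both depend only on $q$
and $\om$, and are locally uniform in $\om\in U$. Recall that
$\frac i\hbar[\Op(f),\Op(g)]=\Op(\{f,g\})$ if $f$ is a polynomial of degree at
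most two, where $\{f,g\}=\partial_\xi f\cdot\partial_xg-\partial_xf\cdot\partial_\xi g$.

Let $q_2,q_3$ be the quadratic and cubic Taylor terms of $q$ at $0$, and let
$Q_2,Q_3$ be their quantizations. Put
\[
k_\ep:=p_0+\ep q_2,\qquad K:=\Op(k_\ep),\qquad V:=Q-Q_2,
\qquad\text{so that}\quad H(\ep)=K+\ep V.
\]
For small $\ep$ the form $k_\ep$ is positive definite. The eigenvalues
$\pm i\om_j(\ep)$ of its Hamiltonian matrix are analytic in $(\om,\ep)$, because
at $\ep=0$ they are the distinct numbers $\pm i\om_j$. This defines $\om(\ep)$.
By Williamson's theorem, a linear symplectic map $S_\ep$ gives
$k_\ep\circ S_\ep=\la\om(\ep),J\ra$. By the metaplectic covariance of $\Op$
\cite[Chapter 4]{Fo}, the eigenvalues of $K$ are therefore
$\hbar\lambda_n(\ep)$, where $\lambda_0<\lambda_1\le\lambda_2\le\cdots$ lists
the numbers $\la\om(\ep),\alpha\ra+\frac12|\om(\ep)|$, $\alpha\in\N^l$.

Let $\mu_0\le\mu_1\le\cdots$ be the eigenvalues of $H(\ep)$. The quantization
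formula comes from the following estimate.

\begin{proposition}\label{key}
For all $n\ge0$, $\hbar>0$ and $|\ep|\le\ep^*$,
\begin{equation}\label{keyest}
|\mu_n(\hbar,\ep)-\hbar\lambda_n(\ep)|\le
C|\ep|\min\big\{\hbar\lambda_n(\ep),\ (\hbar\lambda_n(\ep))^2\big\}.
\end{equation}
\end{proposition}
We need two lemmas.

\begin{lemma}\label{hom}
There is a real cubic form $w$, with coefficients bounded by $C$, such that
$\{k_\ep,w\}=q_3$. Thus $W:=\Op(w)$ satisfies $\frac i\hbar[K,W]=Q_3$.
\end{lemma}
\pf{Proof} With $\zeta_j=\om_jx_j+i\xi_j$ we have
$\{p_0,\zeta^a\bar\zeta^b\}=i\la\om,b-a\ra\zeta^a\bar\zeta^b$. If $|a|+|b|=3$,
then $0<|b-a|\le3$. So $\{p_0,\cdot\}$ is invertible on the finite-dimensional
space of cubic forms. The same is then true of $\{k_\ep,\cdot\}$ for small
$\ep$, with a bounded inverse. \fine

\begin{lemma}\label{est}
For every Schwartz function $u$ and every $\hbar>0$,
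\begin{align}
\|Qu\|+\|Q_2u\|&\le C\|P_0u\|,\label{e1}\\
|\la u,(V-Q_3)u\ra|&\le C\|P_0u\|^2,\label{e2}\\
|\la u,[V,W]u\ra|&\le C\hbar\|P_0u\|^2.\label{e3}
\end{align}
\end{lemma}
\pf{Proof} If $f$ is a form of degree $d\le2$ with coefficients bounded by $1$,
then
\begin{equation}\label{scale}
\|\Op(f)u\|\le C\hbar^{d/2-1}\|P_0u\|.
\end{equation}
For $\hbar=1$ this is the usual bound on products of at most two creation and
annihilation operators. The general case follows by the dilation
$x\mapsto\sqrt\hbar\,x$, which turns $\Op(f)$ and $P_0$ into $\hbar^{d/2}$ and
$\hbar$ times their values at $\hbar=1$.

Let $T_m(y):=e^{iy}-\sum_{j<m}(iy)^j/j!$. Then $|T_m(y)|\le|y|^m$ for real $y$,
and $T_m'=iT_{m-1}$. The Taylor term of $q$ of degree $j$ is
$\int\widehat q(s)(i\la s,z\ra)^j\,ds/j!$, and it vanishes for $j=0,1$. Hence
(\ref{weyl}) gives
\[
Q=\int\widehat q(s)T_2(L_s)\,ds,\qquad V=\int\widehat q(s)T_3(L_s)\,ds,\qquad
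V-Q_3=\int\widehat q(s)T_4(L_s)\,ds.
\]
By the spectral theorem, $\|T_2(L_s)u\|\le\|L_s^2u\|$ and
$|\la u,T_4(L_s)u\ra|\le\|L_s^2u\|^2$. By (\ref{scale}),
$\|L_s^2u\|\le C|s|^2\|P_0u\|$ and $\|Q_2u\|\le C\|P_0u\|$. Integration in $s$
proves (\ref{e1}) and (\ref{e2}).

For (\ref{e3}), write $L=L_s$, $W_0=W$ and $W_{j+1}=[W_j,L]$. For $j\le 3$,
$W_j$ is $\hbar^j$ times the quantization of a form of degree $3-j$ with
coefficients $O(|s|^j)$, and $W_4=0$. Therefore
$e^{-itL}We^{itL}=\sum_{j=0}^3(it)^jW_j/j!$. This says that the Leibniz rule
\[
[W,f(L)]=\sum_{j=1}^3\frac1{j!}f^{(j)}(L)\,W_j
\]
holds for $f(y)=e^{ity}$. Differentiating at $t=0$, we see that it holds for
polynomials as well, and so for $f=T_3$. Since $|T_3^{(j)}(y)|\le|y|^{3-j}$,
two applications of (\ref{scale}) give
\[
|\la u,[W,T_3(L)]u\ra|\le\sum_{j=1}^3\|L^{3-j}u\|\,\|W_ju\|
\le C|s|^3\sum_{j=1}^3\hbar^{j}\,\hbar^{1-j}\,\|P_0u\|^2 .
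\]
Integration against $|\widehat q(s)|$ proves (\ref{e3}). \fine

\pf{Proof of Proposition \ref{key}} For $t$ between $0$ and $\ep$ set
\[
H_t:=K+tV=P_0+(\ep-t)Q_2+tQ .
\]
By (\ref{e1}), $\|(H_t-P_0)u\|\le\frac12\|P_0u\|$ if $\ep^*$ is small. So $H_t$
is self-adjoint on $D(P_0)$, bounded below, with compact resolvent, and
\begin{equation}\label{apriori}
\|P_0u\|\le2\|H_tu\|.
\end{equation}

The eigenvectors of $H_t$ are Schwartz functions. Indeed, let $B^m$ be the space
of those $u$ with $\Op(f)u\in L^2$ for all polynomials $f$ of degree at most
$m$. Conjugation by $e^{iL_s}$ translates symbols by a vector of length
$\hbar|s|$, so $Q$ preserves $B^m$ by (A2). The inverse of the oscillator
$P_0+(\ep-t)Q_2$ maps $B^m$ into $B^{m+2}$. The eigenvalue equation then puts
each eigenvector in every $B^m$.

Let $\mu(t)$ be the $n$-th eigenvalue of $H_t$, so that $\mu(0)=\hbar\lambda_n$
and $\mu(\ep)=\mu_n$. By Rellich's theorem \cite[Theorem VII.3.9]{Ka}, the
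eigenvalues and eigenvectors of $H_t$ can be arranged in analytic branches. Thus
$\mu$ is continuous and piecewise analytic, and on each piece the
Hellmann--Feynman formula holds:
\[
\mu'(t)=\la\psi,V\psi\ra,\qquad\text{where}\quad H_t\psi=\mu(t)\psi,\quad\|\psi\|=1 .
\]
Because $\psi$ is an eigenvector, Lemma \ref{hom} gives
\[
0=\frac i\hbar\la\psi,[H_t,W]\psi\ra
=\la\psi,Q_3\psi\ra+\frac{it}\hbar\la\psi,[V,W]\psi\ra .
\]
Subtracting this from $\mu'(t)$ removes the cubic term:
\begin{equation}\label{virial}
\mu'(t)=\la\psi,(V-Q_3)\psi\ra-\frac{it}\hbar\la\psi,[V,W]\psi\ra .
\end{equation}
Now $\|P_0\psi\|\le2|\mu|$ by (\ref{apriori}). Hence (\ref{e1}) gives
$|\mu'|\le C|\mu|$, while (\ref{virial}), (\ref{e2}) and (\ref{e3}) give
$|\mu'|\le C\mu^2$. The first inequality implies $|\mu(t)|\le2\mu(0)$ if $\ep^*$
is small. Integrating both inequalities from $0$ to $\ep$ yields (\ref{keyest}).
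\fine

We can now read off the formula. Order the multi-indices by increasing
$\la\om(\ep),\alpha\ra$, breaking ties lexicographically, and let
$n(\alpha,\ep)\ge0$ be the position of $\alpha$. Define
\begin{equation}\label{defs}
E_\alpha:=\mu_{n(\alpha,\ep)},\qquad\cE:=\mu_0-\hbar\lambda_0,\qquad
\ep\,r_\alpha(\hbar,\ep):=E_\alpha-\mu_0-\la\om(\ep),\alpha\ra\hbar .
\end{equation}
Then (\ref{formula}) holds with $r_\alpha$ in place of
$\cR(\alpha\hbar,\hbar;\ep)$. We have $r_0=0$. For $\alpha\ne0$ and
$n=n(\alpha,\ep)$ we have
$\ep r_\alpha=(\mu_n-\hbar\lambda_n)-(\mu_0-\hbar\lambda_0)$ and
$\lambda_n\le C|\alpha|$. So (\ref{keyest}) gives
\begin{equation}\label{bounds}
|\cE|\le C|\ep|\hbar^2,\qquad|r_\alpha|\le C|\alpha\hbar|^2 .
\end{equation}

\section{Interpolation}

The formula and its error bound are proved. It remains to extend the numbers
$r_\alpha$ to a function $\cR$, and to check the assertions on regularity and
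measure.

By the dilation used above, $H(\ep)$ is unitarily equivalent to
\begin{equation}\label{dil}
\hbar P_0+\ep\int\widehat q(s)e^{i\sqrt\hbar L_s}\,ds,
\qquad\text{with $P_0$ and $L_s$ taken at $\hbar=1$.}
\end{equation}
For $\hbar>0$ this is a $C^1$ function of $(\hbar,\ep)$, with values in the
bounded operators from $D(P_0)$ to $L^2$. So each $\mu_n$ is continuous, and is
$C^1$ wherever it is simple.

By (A3), $P_0$ has simple eigenvalues. Denote its normalized eigenvectors by
$\psi_\alpha$. At $\ep=0$ we define $r_\alpha$ by its limiting value
\begin{equation}\label{first}
r_\alpha(\hbar,0)=\la\psi_\alpha,Q\psi_\alpha\ra-\la\psi_0,Q\psi_0\ra
-\la\om'(0),\alpha\ra\hbar .
\end{equation}
Let $\bar q(I)$ be the mean of $q$ over the torus $\{J=I\}$.

\begin{proposition}\label{cont}
1. Each $r_\alpha$ is continuous in $\hbar>0$. It is continuous in $(\hbar,\ep)$
at the points where $\hbar>0$ and $\ep$ is not resonant.

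\noindent
2. If $\ep_0\ne0$ and $(\alpha\hbar,\hbar,\ep)\to(I,0,\ep_0)$, then
$r_\alpha(\hbar,\ep)$ has a limit $r(I,\ep_0)$. This limit depends on $I$ only
through $\la\om(\ep_0),I\ra$.

\noindent
3. If $(\alpha\hbar,\hbar)\to(I,0)$, then
$r_\alpha(\hbar,0)\to r(I,0):=\bar q(I)-\la\om'(0),I\ra$. For $l=1$,
$r_\alpha(\hbar,\ep)$ has the same limit when also $\ep\to0$.
\end{proposition}
\pf{Proof} 1. The position $n(\alpha,\ep)$ does not depend on $\hbar$, and it is
constant near any nonresonant $\ep$. Near $\ep=0$, the right side of the last
equation in (\ref{defs}) is $C^1$ and vanishes at $\ep=0$. The claims follow.

2. Let $p=p_0+\ep_0q$ and $v(E)=(2\pi)^{-l}\,\mathrm{vol}\{p\le E\}$. The
Hessian of $q$ is bounded, so for small $\ep^*$ the function $p$ is uniformly
convex, with minimum $p(0)=0$. Hence its level sets are null, and $v$ is a
homeomorphism of $[0,\infty)$. Weyl's law \cite[Chapter 9]{DS} states that
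$\hbar^l\,\#\{n:\mu_n(\hbar,\ep_0)\le E\}\to v(E)$ as $\hbar\to0$. On the other
hand, counting lattice points in a simplex gives
\[
\hbar^l\,n(\alpha,\ep)\to y:=\frac{\la\om(\ep_0),I\ra^l}{l!\prod_j\om_j(\ep_0)} .
\]
Since $|\mu_n(\hbar,\ep)-\mu_n(\hbar,\ep_0)|\le|\ep-\ep_0|\,\|\widehat q\|_{L^1}$,
it follows that $E_\alpha\to v^{-1}(y)$. Also $\mu_0\to0$. Thus
$\ep_0\,r(I,\ep_0)=v^{-1}(y)-\la\om(\ep_0),I\ra$.

3. The $\psi_\alpha$ are joint eigenvectors of the $\Op(J_j)$, with eigenvalues
tending to $I_j$. Any semiclassical measure of this family is therefore a
probability measure carried by $\{J=I\}$ and invariant under the flows of the
$J_j$ \cite[Chapter 5]{Zw}. It must be the uniform measure, so
$\la\psi_\alpha,Q\psi_\alpha\ra\to\bar q(I)$. Likewise
$\la\psi_0,Q\psi_0\ra\to q(0)=0$.

If $l=1$, then $r_\alpha(\hbar,\ep)$ is the mean, over $t$ between $0$ and
$\ep$, of (\ref{first}) formed with $\om'(t)$ and the eigenvectors of $H(t)$. As
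$(\hbar,t)\to0$, the semiclassical measures of the $\alpha$-th eigenvector are
carried by the circle $\{J=I\}$ and invariant under the flow of $p_0$. So the
limit is the same. \fine

\pf{Proof of Theorem \ref{main}} 1. By (\ref{keyest}), $\mu_0<\mu_1$ for all
$\hbar>0$ if $\ep^*$ is small. So $\mu_0$, and with it $\cE$, is analytic in
$\ep$. Continuity for $\hbar>0$ was noted above. By (\ref{bounds}), $\cE$
extends continuously by $0$ to $\hbar=0$.

2. For each $k\ne0$ the analytic function $\la\om(\ep),k\ra$ is nonzero at
$\ep=0$, so it has finitely many zeros in $[-\ep^*,\ep^*]$.

3. Let $\theta(y)=\prod_j\max\{0,1-|y_j|\}$. Then
$\sum_{\alpha\in\N^l}\theta(y-\alpha)=1$ on $[0,\infty)^l$. Set
\[
\cR(I,\hbar;\ep):=|I|^2\sum_{\alpha\ne0}\theta(I/\hbar-\alpha)\,
\frac{r_\alpha(\hbar,\ep)}{|\alpha\hbar|^2}\quad(\hbar>0),
\qquad\cR(I,0;\ep):=r(I,\ep).
\]
Then $\cR(\alpha\hbar,\hbar;\ep)=r_\alpha$, and (\ref{bounds}) gives
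$|\cR|\le C|I|^2$. In particular $\cR$ is continuous at the points where $I=0$.
For $\hbar>0$ the sum is locally finite, so the stated continuity follows from
Proposition \ref{cont}.1. Near a point with $\hbar=0$ and $I\ne0$, the quotient
$\cR/|I|^2$ is, for $\hbar>0$, a convex combination of values
$r_\alpha/|\alpha\hbar|^2$ with $|\alpha\hbar-I|\le l\hbar$. Parts 2 and 3 of
Proposition \ref{cont} give its convergence to the boundary values. As these are
joint limits, the boundary values are continuous in the same variables.

4. Exhaust the full-measure open set $U\cap(0,1)^l$ by compact sets $A_m$. The
map $\om\mapsto\om(\ep)$ is analytic in $(\om,\ep)$ and is the identity at
$\ep=0$. So there is $\ep_m>0$ with two properties: $\ep^*\ge\ep_m$ on $A_m$,
and for $|\ep|\le\ep_m$ the map is a local diffeomorphism from a neighbourhood
of $A_m$ into $(0,1)^l$. Preimages of null sets under such a map are null. Hence
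$\{\om\in A_m\cap\Omega_0:\om(\ep)\in\Omega_0\}$ has full measure in $A_m$. Let
$\Omega^\ep$ be the union of these sets over all $m$ with $\ep_m\ge|\ep|$. Then
$|\Omega^\ep|\to1$ as $\ep\to0$. \fine

\pf{Proof of Corollary \ref{cor}} Let $\phi_t$ be the Hamiltonian flow of
$f=we^{-|z|^2}$, with $w$ from Lemma \ref{hom}. It is complete and analytic, and
$\phi_t(z)=z+O(|z|^2)$ near $0$ for $|t|\le\ep^*$. With $p=p_0+\ep q$ we have
$p=k_\ep+\ep q_3+\ep\,O(|z|^4)$ and $\{f,p\}=-q_3+O(|z|^4)$. Therefore
\[
p\circ\phi_\ep=p+\int_0^\ep\{f,p\}\circ\phi_t\,dt=k_\ep+\ep\,O(|z|^4).
\]
Take $\chi_\ep=\phi_\ep\circ S_\ep$. The maps $S_\ep$ are uniformly bounded,
because $k_\ep$ is uniformly positive definite. \fine

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{lemma}{0}
\setcounter{proposition}{0}
\setcounter{equation}{0}

Here we disprove the two claims discussed in Remark 1. Nothing in the proof of
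Theorem \ref{main} depends on this appendix.

Fix $l\ge2$, $\om\in\Omega_0$ and $\rho,\sigma>0$. A polynomial times $e^{-p_0}$
lies in $\F$, since it has finitely many angular components, each again of this
form. Let $\cX$ be the closure in $\F$ of the real functions $Pe^{-p_0}$, where
$P$ is a polynomial and $P=O(|z|^3)$. This is a separable Banach space. We take
\[
q=\tfrac12x_1^2e^{-p_0}+g,\quad g\in\cX,\qquad\text{so that}\quad
\om(\ep)=\big((\om_1^2+\ep)^{1/2},\om_2,\dots,\om_l\big).
\]
Call $\big(\tilde\cE(\hbar;\ep),\tilde\om(\hbar,\ep),\tilde\cR(I,\hbar;\ep)\big)$
an \emph{admissible triple} if the following hold for some $h^*,\eta>0$ and all
$\ep$ in some interval around $0$.
\begin{itemize}
\item The number $\tilde E_\alpha$ formed from the triple as in (\ref{formula})
is an eigenvalue of $H(\ep)$ whenever $0<\hbar\le h^*$ and $|\alpha\hbar|<\eta$.
\item $\tilde\cE$ and $\tilde\om$ are continuous in $\hbar\in[0,h^*]$ and
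analytic in $\ep$, with $\tilde\cE(\hbar;0)=0$ and $\tilde\om(\hbar,0)=\om$.
\item $\tilde\cR=O(|I|^2)$, uniformly in $(\hbar,\ep)$.
\end{itemize}
All of these properties are asserted in \cite[Theorem 1.1]{BG}.

\begin{lemma}\label{unique}
For an admissible triple and small $\ep$, we have $\tilde E_0=\mu_0$ and
$\tilde\om(0,\ep)=\om(\ep)$. Moreover, for each $\alpha$,
$(\tilde E_\alpha-\mu_0)/\hbar\to\la\om(\ep),\alpha\ra$ as $\hbar\to0$.
\end{lemma}
\pf{Proof} The eigenvalue $\tilde E_0=\tilde\cE+\frac12|\tilde\om|\hbar$ is
continuous in $\ep$ and equals $\mu_0$ at $\ep=0$. Since $\mu_0<\mu_1$, it
equals $\mu_0$ throughout. Hence
$(\tilde E_\alpha-\mu_0)/\hbar\to\la\tilde\om(0,\ep),\alpha\ra$. By
(\ref{keyest}), $\mu_n\ge\hbar\lambda_n/2$ and $\mu_n/\hbar\to\lambda_n$, so
this limit is one of the numbers $\la\om(\ep),\beta\ra$, $\beta\in\N^l$. Take
for $\alpha$ the $j$-th unit vector. For small $\ep$ the limit
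$\tilde\om_j(0,\ep)$ is near $\om_j$, and the only such number near $\om_j$ is
$\om_j(\ep)$. \fine

The next lemma is a case of the non-crossing rule of von Neumann and Wigner
\cite{NW}. We prove it by the usual transversality argument (compare
\cite{Uh,Te}).

\begin{lemma}\label{simple}
For $g$ in a residual subset of $\cX$, the spectrum of $H(\ep)$ is simple for
all $\hbar>0$ and all real $\ep$.
\end{lemma}
\pf{Proof} For $\ep=0$ this follows from (A3). For $n\ge0$ and $m\ge2$, let
$Y_{n,m}$ be the set of $(\hbar,\ep,g)$ with $\ep\ne0$ at which
$\mu_n=\dots=\mu_{n+m-1}$ has multiplicity exactly $m$. Take a point of
$Y_{n,m}$, and let $\Pi$ be the eigenprojection there. By (\ref{dil}), near this
point the $m$ eigenvalues are those of a Hermitian $m\times m$ matrix
$M(\hbar,\ep,g)$ of class $C^1$. Its derivative in $g$ at the point is
$f\mapsto\ep\,\Pi\,\Op(f)\,\Pi$.

This derivative is onto the Hermitian matrices. Otherwise there would be a
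Hermitian $A=\Pi A\Pi\ne0$ with $\mathrm{tr}(A\,\Op(f))=0$ for all $f\in\cX$.
The Weyl symbol $a$ of $A$ is a Schwartz function, because the eigenvectors are.
It would satisfy $\int a\,|z|^4Pe^{-p_0}\,dz=0$ for all polynomials $P$. Then
$a=0$ by the completeness of the Hermite functions, a contradiction.

Locally $Y_{n,m}$ is the set where $M$ is scalar, so it is a $C^1$ submanifold
of codimension $m^2-1$. Its projection to $\cX$ forgets two parameters, and is
therefore a Fredholm map of index $2-(m^2-1)<0$. By the Sard--Smale theorem
\cite{Sm}, a $C^1$ Fredholm map of negative index on a second countable Banach
manifold has meagre image. Take the union over $n$ and $m$. \fine

\begin{proposition}\label{counter}
For $g$ in a residual subset of $\cX$, no admissible triple has any one of the
following properties.
\begin{itemize}
\item[(a)] $\tilde\om(\hbar,\ep)\in\Omega_0$ for all $\hbar\in(0,h^*]$ and all
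small $\ep$.
\item[(b)] $\tilde\cR$ is continuous in $\ep$ for each $I$ and each $\hbar>0$.
\item[(c)] $\tilde\cR$ is continuous in $(I,\hbar,\ep)$ when $\ep$ is restricted
to some set $S$ of nonresonant values that contains $0$ as a non-isolated point.
\end{itemize}
For (a), every $g\in\cX$ will do, including $g=0$.
\end{proposition}
\pf{Proof} (a) The ratio $\tilde\om_1/\tilde\om_2$ would be continuous in $\ep$
and never rational, hence equal to $\om_1/\om_2$. Letting $\hbar\to0$, Lemma
\ref{unique} gives $(\om_1^2+\ep)^{1/2}=\om_1$ for all small $\ep$, which is
false.

From now on let $g$ be as in Lemma \ref{simple}. An eigenvalue that varies
continuously along a path in the $(\hbar,\ep)$ half-plane then keeps its
position in the ordered list.

(b) Fix a small $\ep_1>0$ and positive integers $a,b$ with
$a\om_1<b\om_2<a\om_1(\ep_1)$. Put $\alpha=(a,0,\dots,0)$ and
$\beta=(0,b,0,\dots,0)$. By Lemma \ref{unique}, for small $\hbar$ we have
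$\tilde E_\alpha<\tilde E_\beta$ at $\ep=0$ and
$\tilde E_\alpha>\tilde E_\beta$ at $\ep=\ep_1$. This is impossible if both
eigenvalues are continuous in $\ep$.

(c) For small $\ep\in S$ the position of $\tilde E_\alpha$ does not depend on
$\hbar$. By Lemma \ref{unique} and (\ref{keyest}) it is $n(\alpha,\ep)$. Thus
$\tilde E_\alpha=E_\alpha$, and for $\ep\ne0$
\[
\tilde\cR(\alpha\hbar,\hbar;\ep)=r_\alpha(\hbar,\ep)
+\ep^{-1}\la\om(\ep)-\tilde\om(\hbar,\ep),\alpha\hbar\ra .
\]
We compute $\tilde\cR(I,0;0)$ for $|I|<\eta$ in two ways, using Proposition
\ref{cont}. Letting $\hbar\to0$ and then $\ep\to0$ shows that it depends only on
$\la\om,I\ra$. Taking the limits in the other order shows that it is
$\bar q(I)$ plus a linear function. So, near $0$, $\bar q$ is affine on each
segment parallel to $\nu=(\om_2,-\om_1,0,\dots,0)$.

Write $\bar q(I)=\text{linear}+G(I)+O(|I|^3)$ with $G$ a quadratic form. Then
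$G(\nu)=0$. But $G(\nu)$ is a continuous affine function of $g$, and it is not
constant, since adding $J_1^2e^{-p_0}$ to $g$ increases it by $\om_2^2$. So it
suffices to remove one closed hyperplane from the residual set. \fine

\end{document}
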